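\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Convergence of periodic approximations]{A short proof of the convergence of periodic approximations for canonical Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poltoratski and Zhang showed, for three classes of spectral measures, that the
upper-left entry of the Hamiltonian of a canonical system is the weak limit of
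the entries obtained by periodizing the measure. We give one short proof for all
three classes. An explicit multiplier and the Phragm\'en--Lindel\"of inequality
replace truncated Toeplitz operators and uniform sampling estimates. The proof
also shows that the assumptions of symmetry, sampling and monotonicity can be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the recovery of a canonical Hamiltonian system from
its spectral measure. The general framework for this problem is the
Krein--de Branges theory, for which we refer to \cite{dB,DM,Remling}. We consider
systems
\begin{equation}\label{CS}
\Omega\dot X(t)=zH(t)X(t),\quad t\ge0,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
H=\begin{pmatrix}h_{11}&h_{12}\\h_{12}&h_{22}\end{pmatrix},
\end{equation}
where $z\in\C$ and the Hamiltonian $H$ is real, non-negative and locally summable
on $[0,\infty)$. As in \cite{PZ}, all systems are \emph{det-normalized}:
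$\det H=1$ almost everywhere.

For spectral measures that sample the Paley--Wiener spaces (PW-measures), the
inverse problem can be solved by inverting truncated Toeplitz operators
\cite{BR,MP}. For periodic measures Makarov and Poltoratski \cite{MP} reduced it
to finite Toeplitz matrices. It is therefore natural to replace a spectral measure
$\mu$ by its $2T$-periodization $\mu_T$ and to ask whether the resulting entry
$h_{11}^T$ tends to $h_{11}$ as $T\to\infty$. Poltoratski and Zhang \cite{PZ}
obtained weak convergence for even Poisson-finite measures with locally infinite
support in three cases (we use the numbering of the arXiv version):
\begin{itemize}
\item $\mu$ is a PW-measure (Theorem 4.4 there);
\item $\mu((x,x+c))$ decreases on $\R_+$ for some $c>0$, and $T$ runs through the
multiples of $c$ (Theorem 4.7 there);
\item $\mu$ is a measure of the previous kind multiplied by a positive even weight
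that increases on $\R_+$ and grows at most polynomially, with the same restriction
on $T$ (Theorem 4.10 there).
\end{itemize}
In the first case they estimate the error in a convolution equation and invert the
Toeplitz operators with symbols $\mu_T$ uniformly in $T$. This step rests on a
description of PW-measures from \cite{MP} and on sampling results from \cite{OS}.
The other two cases have separate proofs, based on monotonicity. See also the
recent survey \cite{MPZ}; we know of no other proofs.

Our aim is to treat all three cases by one elementary argument, Lemma \ref{upper}.
The PW-case, Theorem \ref{PW}, follows from it at once. One classical estimate then
gives Theorem \ref{general}, which applies to every Poisson-finite measure. It
contains the three results above and bypasses a step in \cite{PZ} that needs more
than the stated hypotheses, see Example \ref{reflection}.

The idea is to multiply by a function of small type $\eps$ which is exponentially
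concentrated on $[-T,T]$, where $\mu$ and $\mu_T$ agree. The difficulty lies near
the points $\pm T$, and we avoid it by leaving the real line. Moving to height $y$
costs a factor $e^{O(y)}$, while the multiplier gains about $e^{\eps\sqrt{Ty/2}}$
above the whole of $[-T,T]$. The gain wins when $y$ is a small multiple of $T$.

Several ingredients are borrowed. The extremal problem \eqref{k} and multiplication
by functions of small type, namely powers of $\sin(\delta x)/(\delta x)$, appear in
the proof of \cite[Theorem 4.10]{PZ}. The same device is standard for Christoffel
functions of polynomials \cite{MNT}. Our multiplier is the Fourier transform of the
Kaiser window, studied by Logan \cite{Logan}; Gubkin \cite{Gubkin} recently used
closely related functions to estimate Christoffel functions on the line.
Lemma \ref{growth} is a version of an argument from weighted approximation that
goes back to M.~Riesz, Krein and Mergelyan, see \cite[Chapter VI]{Koosis}. What
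seems to be new is the combination of the multiplier with periodicity in
Lemma \ref{upper}.

Section \ref{KdB} expresses $h_{11}$ through an extremal problem. Section
\ref{Mult} introduces the multiplier. The convergence theorems are stated and
proved in Section \ref{Conv}.

\section{Canonical systems and de Branges spaces}\label{KdB}

We write $PW_t$ for the space of entire functions of exponential type at most $t$
that belong to $L^2(\R)$. We put $\|f\|_\infty=\sup_\R|f|$ and
$\|f\|_\mu=\|f\|_{L^2(\mu)}$, allowing the value $\infty$. Every $f\in PW_t$
satisfies $\|f\|_\infty\le\sqrt{t/\pi}\,\|f\|_{L^2(\R)}$. The
Phragm\'en--Lindel\"of inequality \cite[Chapter III]{Koosis}, applied to $f$ and to
$f(\cdot+iy)$, gives
\begin{equation}\label{PL}
|f(x+iy)|\le e^{ty}\|f\|_\infty,\qquad
\|f\|_\infty\le e^{ty}\sup_{x\in\R}|f(x+iy)|,\qquad y\ge0.
\end{equation}

A positive measure $\mu$ on $\R$ is \emph{Poisson-finite} if
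$\int d\mu(x)/(1+x^2)<\infty$. It is a \emph{PW-measure} if, in addition,
$\|\cdot\|_\mu$ is equivalent to the $L^2(\R)$-norm on each $PW_t$. For any
Poisson-finite $\mu$ define the non-decreasing function
\begin{equation}\label{k}
k_\mu(t)=\sup\{|f(0)|^2:\ f\in PW_t,\ \|f\|_\mu\le1\}\in(0,\infty],\qquad t>0.
\end{equation}

The solution of \eqref{CS} with $X(0)=(1,0)^{\top}$ generates a chain of de Branges
spaces $B_t$. The spectral measure of the system is the Poisson-finite measure
$\mu$ for which all $B_t$ lie isometrically in $L^2(\mu)$. Our only link between
$\mu$ and $H$ is the standard formula
\begin{equation}\label{h11}
\int_0^t h_{11}(u)\,du=\pi k_\mu(t),
\end{equation}
on which \cite{PZ} is also based. In particular, $k_\mu$ is finite and continuous
for a spectral measure of \eqref{CS}.

Let us recall where \eqref{h11} comes from. The reproducing kernel $K^t_0$ of $B_t$
at the origin satisfies $\pi K_0^t(0)=\int_0^th_{11}$, and $K_0^t(0)$ is the
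supremum of $|f(0)|^2$ over the unit ball of $B_t$. For a PW-measure, $B_t$ is
$PW_t$ with the norm $\|\cdot\|_\mu$ \cite{MP}, and \eqref{h11} follows. In general,
the Krein--de Branges theorem on exponential type says that $B_t$ is the completion
in the norm $\|\cdot\|_\mu$ of the set $\mathcal E_t$ of Fourier transforms of
functions from $C_c^\infty(-t,t)$; see \cite[Chapter 6]{DM} and
\cite[Theorems 2.3--2.5]{BD}. Multiplication by a function
$\psi\in\mathcal E_\eps$ with $\|\psi\|_\infty=\psi(0)=1$ maps $PW_t$ into
$\mathcal E_{t+\eps}$. Hence $K_0^t(0)\le k_\mu(t)\le K_0^{t+\eps}(0)$, and we let
$\eps\to0$.

\section{Periodizations and a multiplier}\label{Mult}

Let $\mu_T$ be the $2T$-periodic measure that coincides with $\mu$ on $[-T,T)$. We
will compare $\mu$ and $\mu_T$ by means of the function
\[
\varphi(z)=\varphi_{\eps,T}(z)=\frac{\sinh \eps w}{w},\qquad w^2=T^2-z^2,
\qquad \eps,T>0.
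\]

\begin{lemma}\label{phi}
The function $\varphi$ belongs to $PW_\eps$. For real $x$ and $y$,
\begin{enumerate}
\item[(i)] $0<\varphi(x)\le\varphi(0)=T^{-1}\sinh\eps T$ if $|x|\le T$;
\item[(ii)] $x^2\varphi(x)^2\le1+\eps^2T^2$ if $|x|\ge T$;
\item[(iii)] $|\varphi(x+iy)|\ge(2T)^{-1}\sinh\big(\eps\sqrt{Ty/2}\,\big)$ if
$|x|\le T$ and $0<y\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi$ is a power series in $w^2$ with positive coefficients, it is entire
and satisfies (i). Its type is at most $\eps$ because $|w|\le|z|+T$. For $|x|\ge T$
write $x^2=T^2+v^2$. Then $\varphi(x)=v^{-1}\sin\eps v$, which gives (ii) and
$\varphi\in L^2(\R)$. In (iii) we have $\Re w^2\ge0$ and
$Ty\le|T-z||T+z|=|w|^2\le 4T^2$. Thus $2(\Re w)^2=|w|^2+\Re w^2\ge Ty$, and (iii)
follows from $|\sinh\zeta|\ge\sinh|\Re\zeta|$.
\end{proof}

\begin{lemma}\label{compare}
Let $\mu$ be Poisson-finite and $\eps>0$. If $T$ is large enough, then for all
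bounded continuous $f$
\[
\|f\varphi\|_\mu\le\varphi(0)\|f\|_{\mu_T}+T\|f\|_\infty
\quad\text{and}\quad
\|f\varphi\|_{\mu_T}\le\varphi(0)\|f\|_{\mu}+T\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
By dominated convergence, both $\int_{|x|\ge T}x^{-2}d\mu$ and
\[
\int_{|x|\ge T}\frac{d\mu_T}{x^2}\le
2\sum_{j\ge1}\frac{\mu([-T,T))}{(2j-1)^2T^2}\le 5\int_\R\frac{d\mu(x)}{x^2+T^2}
\]
tend to $0$. By (ii), for large $T$ the integral of $\varphi^2$ over $|x|\ge T$
against either measure is at most $T^2$. On $(-T,T)$ the two measures coincide and
(i) applies.
\end{proof}

\section{Convergence of periodizations}\label{Conv}

A measure has \emph{locally infinite support} if its support has a finite
accumulation point. In this case $\mu_T$ is, for large $T$, the spectral measure of
a system \eqref{CS}, see \cite{MP}, and we denote the upper-left entry of its
Hamiltonian by $h_{11}^T$. We need the assumption on the support only to define
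$h_{11}^T$.

Following \cite{PZ}, we write $h_{11}^T\overset{*}{\to}h_{11}$ if
$\int h_{11}^T\psi\to\int h_{11}\psi$ whenever $\psi$ is the indicator of a bounded
interval or a continuous function with compact support in $[0,\infty)$. Since
$h_{11}^T\ge0$, the second kind of convergence follows from the first by uniform
approximation with step functions. So by \eqref{h11} it is enough to prove that
$k_{\mu_T}(t)\to k_\mu(t)$ for every $t>0$. The lower estimate is immediate.

\begin{lemma}\label{lower}
If $\mu$ is Poisson-finite and $0<r<t$, then
$\liminf_{T\to\infty}k_{\mu_T}(t)\ge k_\mu(r)$.
\end{lemma}

\begin{proof}
Let $f\in PW_r$, $\|f\|_\mu\le1$ and $\eps=t-r$. The function
$g=f\varphi/\varphi(0)\in PW_t$ satisfies $g(0)=f(0)$. By Lemma \ref{compare},
$\|g\|_{\mu_T}\le1+T^2\|f\|_\infty/\sinh\eps T\to1$.
\end{proof}

\subsection{Convergence for PW-systems}

For the upper estimate we need a crude bound on the growth of test functions. We
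say that $\mu$ has \emph{property $(G_s)$} if for every $a>0$ there is $y_0$ such
that
\begin{equation}\tag{$G_s$}
|g(x+iy)|\le e^{2sy}\|g\|_\mu\qquad\text{for all }g\in PW_s,\ \ y\ge y_0,\ \ |x|\le ay.
\end{equation}

\begin{lemma}\label{upper}
If a Poisson-finite measure $\mu$ has property $(G_s)$ and $0<t<s$, then
$\limsup_{T\to\infty}k_{\mu_T}(t)\le k_\mu(s)$.
\end{lemma}

\begin{proof}
Put $\eps=s-t$ and $y=\eps^2T/(32s^2)$, so that $y<T$ and
$\eps\sqrt{Ty/2}=4sy$. Below, $T$ is large in terms of $\mu$, $s$ and $t$ only. Take
$f\in PW_t$ with $\|f\|_{\mu_T}\le1$ and let
\[
N=\varphi(0)+T\|f\|_\infty<\infty.
\]
The translates $f_j(z)=f(z+2jT)$, $j\in\Z$, have the same norms $\|\cdot\|_{\mu_T}$
and $\|\cdot\|_\infty$ as $f$. Hence $\|f_j\varphi\|_\mu\le N$ by Lemma
\ref{compare}. Apply $(G_s)$ with $a=32s^2/\eps^2$ to $f_j\varphi\in PW_s$ and
divide by $\varphi$ using Lemma \ref{phi}(iii):
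\[
|f_j(x+iy)|\le\frac{2Te^{2sy}}{\sinh 4sy}\,N,\qquad |x|\le T,\ \ j\in\Z.
\]
This bounds $f$ on the whole line $\Im z=y$. Returning to $\R$ by \eqref{PL}, we get
\[
T\|f\|_\infty\le\eta_TN,\qquad\text{where}\quad
\eta_T=\frac{2T^2e^{3sy}}{\sinh4sy}\to0\quad\text{as }T\to\infty.
\]
Therefore $N\le\varphi(0)+\eta_TN$, and so
$\|f\varphi\|_\mu\le N\le\varphi(0)/(1-\eta_T)$. The function
$(1-\eta_T)f\varphi/\varphi(0)$ is thus admissible in the definition of $k_\mu(s)$,
which shows that $(1-\eta_T)^2k_{\mu_T}(t)\le k_\mu(s)$.
\end{proof}

\begin{theorem}\label{PW}
If $\mu$ is a PW-measure with locally infinite support, then
$h_{11}^T\overset{*}{\to}h_{11}$ as $T\to\infty$.
\end{theorem}

\begin{proof}
For $g\in PW_s$ we have $|g(x+iy)|\le e^{sy}\|g\|_\infty\le C_se^{sy}\|g\|_\mu$, so
$(G_s)$ holds for every $s$. Let $r\uparrow t$ in Lemma \ref{lower} and
$s\downarrow t$ in Lemma \ref{upper}. Since $k_\mu$ is continuous,
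$k_{\mu_T}(t)\to k_\mu(t)$.
\end{proof}

\subsection{Beyond PW-measures}

The sampling property served only to verify $(G_s)$. We now show that $(G_s)$ is
automatic, except in a case where there is nothing to prove. We use the following
standard fact \cite[Chapter III]{Koosis}. If $F\not\equiv0$ is bounded and analytic
in the closed upper half-plane, then $\log|F(u)|$ is summable against $du/(1+u^2)$,
and its Poisson integral majorizes $\log|F|$. We put $1/0=\infty$.

\begin{lemma}\label{growth}
If $\mu$ is Poisson-finite and $k_\mu(s)<1/\mu(\{0\})$, then $\mu$ has property
$(G_s)$.
\end{lemma}

\begin{proof}
Let $V=PW_s\cap L^2(\mu)$. By the Riesz representation theorem there is
$\kappa\in L^2(\mu)$ with $\|\kappa\|_\mu^2\le k_\mu(s)$ and
$g(0)=\int g\kappa\,d\mu$ for all $g\in V$. Since $V$ is closed under
$g(z)\mapsto\overline{g(\bar z)}$, we may take $\kappa$ real. The real measure
$\sigma=\kappa\mu-\delta_0$ annihilates $V$. It is non-zero, because otherwise
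$\|\kappa\|_\mu^2=1/\mu(\{0\})$. By the Cauchy--Schwarz inequality,
$\int d|\sigma|(u)/|u-i|<\infty$, and by the Stieltjes inversion formula
\[
S(z)=\int_\R\frac{d\sigma(u)}{u-z}
\]
does not vanish identically in the upper half-plane. For $\Im z\ge1$ we have
$|u-i|\le2|z||u-z|$, so $S(z)/z$ is bounded there. Hence $\log|S(u+i)|$ is summable
against $du/(1+u^2)$.

By homogeneity it suffices to consider $g\in V$ with $\|g\|_\mu\le1$. Let
$\Im z=1$. The function $u\mapsto(g(u)-g(z))/(u-z)$ is $O(1/|u|)$ on $\R$ and so
belongs to $V$. Integrating it against $\sigma$, we obtain
\[
|g(z)S(z)|=\left|\int_\R\frac{g(u)\,d\sigma(u)}{u-z}\right|
\le\|\kappa\|_\mu+|g(0)|\le C:=2\sqrt{k_\mu(s)}.
\]
Thus $\log|g(u+i)|\le W(u):=\log^+(C/|S(u+i)|)$, where $W$ does not depend on $g$
and is summable against $du/(1+u^2)$. The function $e^{isz}g(z+i)$ is bounded in the
upper half-plane. Therefore, for $y\ge2$ and $|x|\le ay$,
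\[
\log|g(x+iy)|\le s(y-1)+\frac1\pi\int_\R\frac{(y-1)W(u)\,du}{(x-u)^2+(y-1)^2}
\le sy+(8a^2+4)\,y\int_\R\frac{W(u)\,du}{u^2+y^2}.
\]
The last integral tends to $0$ as $y\to\infty$, which proves $(G_s)$.
\end{proof}

\begin{theorem}\label{general}
Let $\mu$ be any Poisson-finite measure. Then $k_{\mu_T}(t)\to k_\mu(t)$ as
$T\to\infty$ at every point of continuity of $k_\mu\colon(0,\infty)\to(0,\infty]$.
In particular, if $\mu$ is the spectral measure of a system \eqref{CS} and has
locally infinite support, then
\[
h_{11}^T\overset{*}{\to}h_{11}\quad\text{as }T\to\infty.
\]
\end{theorem}

\begin{proof}
Let $s>t$. If $k_\mu(s)<1/\mu(\{0\})$, then $\limsup k_{\mu_T}(t)\le k_\mu(s)$ by
Lemmas \ref{growth} and \ref{upper}. Otherwise the same inequality is trivial, since
$k_{\mu_T}(t)\le1/\mu_T(\{0\})=1/\mu(\{0\})$. Let $s\downarrow t$, and let
$r\uparrow t$ in Lemma \ref{lower}.
\end{proof}

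All measures in Theorems 4.4, 4.7 and 4.10 of \cite{PZ} are Poisson-finite and have
locally infinite support, so these theorems are special cases of Theorem
\ref{general}. Its first assertion applies even to measures that have no
det-normalized Hamiltonian.

We close with an example showing that monotonicity alone does not give a pointwise
comparison of $\mu$ with its periodizations.

\begin{example}\label{reflection}
The proofs of Theorems 4.7 and 4.10 in the arXiv version of \cite{PZ} use the
inequality $\mu\le\mu_{nc}$ for even measures such that $\mu((x,x+c))$ decreases on
$\R_+$. This inequality holds for decreasing densities, but it can fail in general,
because periodization reflects an even measure in the point $nc$. Take $c=1$ and
\[
d\mu=\rho\,dx,\qquad \rho(x)=\frac{2+\sin2\pi|x|}{1+|x|}.
\]
Since $\rho(x+1)<\rho(x)$ for $x\ge0$, the function $\mu((x,x+1))$ decreases on
$\R_+$. For every $n\ge1$, however, the density of $\mu_n$ at $n+\frac14$ is
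\[
\rho(n-\tfrac14)=\frac1{n+3/4}<\frac3{n+5/4}=\rho(n+\tfrac14),
\]
and the strict inequality persists near that point. Theorem \ref{general} uses no
such comparison and applies to this measure.
\end{example}

\end{document}
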